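\documentclass[11pt,a4paper]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand{\rbb}{\mathbb{R}}
\newcommand{\afk}{\mathfrak{A}}
\newcommand{\zfk}{\mathfrak{Z}}
\newcommand{\hcal}{\mathcal{H}}
\newcommand{\kcal}{\mathcal{K}}
\newcommand{\ocal}{\mathcal{O}}
\newcommand{\gcal}{\mathcal{G}}
\newcommand{\ncal}{\mathcal{N}}
\newcommand{\xcal}{\mathcal{X}}
\newcommand{\zcal}{\mathcal{Z}}
\newcommand{\poincare}{\mathcal{P}_+^\uparrow}
\newcommand{\idop}{\mathbf{1}}
\newcommand{\mean}{\mathsf{m}}
\newcommand{\xv}{\mathbf{x}}
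\newcommand{\Pv}{\mathbf{P}}
\newcommand{\uafk}{\underline{\afk}}
\newcommand{\uconv}{\uafk_{\mathrm{conv}}}
\newcommand{\uA}{\underline{A}}
\newcommand{\uB}{\underline{B}}
\newcommand{\uC}{\underline{C}}
\newcommand{\uomega}{\underline{\omega}}
\newcommand{\ualpha}{\underline{\alpha}}
\newcommand{\qafk}{\afk_{\mathsf u}}
\newcommand{\qhcal}{\hcal_{\mathsf u}}
\newcommand{\qOmega}{\Omega_{\mathsf u}}
\newcommand{\qU}{U_{\mathsf u}}
\newcommand{\qpi}{\pi_{\mathsf u}}
\newcommand{\skp}[2]{(#1\,|\,#2)}

\begin{document}

\title{On the decomposition of scaling limits\\
and their dilation symmetry: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A dilation invariant scaling limit state of a local quantum field theory is
always a mixture. Bostelmann, D'Antoni and Morsella showed that the associated
limit theory is a direct integral of Buchholz--Verch limits, which are
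irreducible in two or more space dimensions, and that dilations move the fibres
of this integral into one another. We give an elementary proof of this theorem
and of its refinements for unique and for convergent scaling limits. A short
computation with the Poisson kernel replaces the cluster theorem and Araki's
theorem on translations, and no structure theory of decomposable operators is
needed. For convergent limits, the separability assumption can be dropped.
\end{abstract}

\section{Introduction}

At very short distances, a quantum field theory is expected to forget its masses
and to become covariant under dilations. Buchholz and Verch \cite{BV95} gave a
meaning to this limit that involves no choice of fields or renormalization
constants. They collect families of observables at varying scale $\lambda$ into
one C$^*$ algebra, the \emph{scaling algebra}, and take limit points of the
vacuum state as $\lambda\to0$. In $s\geq2$ space dimensions these limit points
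are pure, but none of them is dilation invariant. Invariant limit states were
obtained in \cite{BDM09} by averaging over scales, at the price of purity.

The structure of the resulting theories was determined by Bostelmann, D'Antoni
and Morsella \cite{BDM10}. Their central result is a decomposition theorem:
every limit representation is a direct integral of Buchholz--Verch limits, and
for $s\geq 2$ its commutant consists of the diagonal operators. Observables and
Poincar\'e transformations act within the fibres, while dilations act between
them. They go on to determine when the integral is a tensor product, and what
then becomes of the dilations. Their proofs draw on two bodies of theory. Purity
of the fibres and the description of the commutant rest on the
Araki--Hepp--Ruelle cluster estimate \cite{AHR62}, in the form of
\cite[Lemma~4.3]{BV95}, and on Araki's theorem that translations lie in the weak
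closure of the observables \cite{Ara64}. The tensor product results rest on
theorems about adjoints, uniqueness and commutants of decomposable operators,
which hold only under separability assumptions.

Our purpose is to prove all of this without either input. There are two ideas.
First, we let \emph{imaginary time} tend to infinity instead of a spacelike
distance. The spectrum condition gives $e^{-tH}\leq e^{-t|\Pv|}$, and the
right-hand side is an average of space translations with a kernel of size
$t^{-s}$. Locality then yields in a few lines a decay estimate that is uniform
in the scale. As a consequence, a positive functional dominated by a limit state
is determined by its values on the center, and the commutant can be read off.
Second, we set up the fibres and the action of the full symmetry group before any
limit state is chosen. All operators of interest are then known to be bounded,
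and known fibrewise on a dense set. A single lemma with a four-line proof
extends these formulas and settles the surjectivity questions. Apart from the
construction of the limit theory, we use only textbook analysis. In the case of
convergent limits, we obtain somewhat more than \cite{BDM10}, since we need no
separability.

The statements, the fibre spaces and the unitaries between them are those of
\cite{BDM10}, and we take over the GNS isometries and the null set argument in
Theorem~\ref{thm:back} from there. The direct integrals are those of Wils
\cite{Wil70}. Bounding an energy moment by a double commutator is a classical
device of many-body theory, see e.g.\ \cite{LPW81}; related momentum space
bounds for local operators are due to Buchholz \cite{Buc90}. The use of negative
energy transfer in Theorem~\ref{thm:dominated} is standard for ground states
\cite[Sec.~5.3.3]{BR97}. What we contribute is the combination of these tools in
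Sec.~\ref{sec:dominated} and the shorter route through the remaining proofs.
A different fibred picture of scaling limits, by bundles of C$^*$ algebras over
the scale parameter, is developed in \cite{CF26}; it is not used here.

Sec.~\ref{sec:general} fixes the setting and proves the decay estimate.
The decomposition theorem is proved in Sec.~\ref{sec:decomp}
(Theorems~\ref{thm:main} and~\ref{thm:commutant}). Sec.~\ref{sec:unique} treats
unique, factorizing and convergent limits, and Sec.~\ref{sec:dilations} draws
the consequences for dilations. We close with some remarks in
Sec.~\ref{sec:conclusion}. The appendix contains the definition of direct
integrals and the lemma just mentioned. Results of \cite{BDM10} are numbered as
in the version of December 2008; they are cited for comparison only.

\section{Definitions and a decay estimate}\label{sec:general}

We recall the construction of limit theories from \cite{BV95,BDM09}, and then
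prove the one estimate in which locality enters.

\subsection{The setting}

Let $\ocal\mapsto\afk(\ocal)$ be a local net of von Neumann algebras on
$\hcal$, over $(s+1)$ dimensional Minkowski space. It is \emph{in a positive
energy representation} if it is covariant under a strongly continuous unitary
representation $U$ of $\poincare$ with a cyclic invariant unit vector $\Omega$,
and if energy and momentum satisfy $H\geq|\Pv|$. It is \emph{in the vacuum
sector} if, moreover, $\Omega$ spans the translation invariant vectors. We fix a
net $\afk$ in the vacuum sector, and write $\alpha=\operatorname{ad}U$ and
$\omega=\skp{\Omega}{\cdot\,\Omega}$. The double cone of radius $r$ at the
origin is $\ocal_r$.

The group $\gcal$ generated by $\poincare$ and the dilations $\mu>0$ acts on
bounded functions $\lambda\mapsto\uA_\lambda\in\mathcal B(\hcal)$, $\lambda>0$,
by
\[
 (\ualpha_{x,\Lambda}\uA)_\lambda=\alpha_{\lambda x,\Lambda}(\uA_\lambda),
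 \qquad(\ualpha_\mu\uA)_\lambda=\uA_{\mu\lambda}.
\]
Let $\uafk(\ocal)$ consist of the functions with
$\uA_\lambda\in\afk(\lambda\ocal)$ for which $g\mapsto\ualpha_g\uA$ is
continuous in the supremum norm. The \emph{scaling algebra} $\uafk$ is the
C$^*$ algebra generated by all $\uafk(\ocal)$. Its center $\zfk$ consists of the
bounded scalar functions that are uniformly continuous on the multiplicative
group $\rbb_+$. The vacuum induces a positive unital map
\[
 \omega:\uafk\to\zfk,\qquad\omega(\uA)_\lambda=\omega(\uA_\lambda)\idop,
\]
which is $\zfk$-linear and commutes with every $\ualpha_g$.

An \emph{asymptotic mean} is a state $\mean$ on $\zfk$ that annihilates the
ideal $\mathfrak J$ of functions tending to zero as $\lambda\to0$. The state
$\uomega_0=\mean\circ\omega$ on $\uafk$ is called a \emph{limit state}. It is
called \emph{multiplicative} if $\mean$ is a character (the case of
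\cite{BV95}), and \emph{invariant} if $\mean$ is dilation invariant. Let
$(\pi_0,\hcal_0,\Omega_0)$ be its GNS triple. The stabilizer
$\gcal_0\subset\gcal$ of $\uomega_0$ contains $\poincare$, and equals $\gcal$
for invariant states. It is represented by
$U_0(g)\pi_0(\uA)\Omega_0=\pi_0(\ualpha_g\uA)\Omega_0$. The \emph{limit theory}
$\afk_0(\ocal)=\pi_0(\uafk(\ocal))''$ is a local net in a positive energy
representation.

\subsection{Functionals dominated by a limit state}\label{sec:dominated}

We use the Poisson kernel on $\rbb^d$, for $d=1$ and for $d=s$:
\begin{equation}\label{eq:poisson}
 p^{(d)}_\tau(y)=\frac{\gamma_d\,\tau}{(\tau^2+|y|^2)^{(d+1)/2}}
 \leq\gamma_d\,\tau^{-d},\qquad
 \int dy\;p^{(d)}_\tau(y)\,e^{iky}=e^{-\tau|k|}.
\end{equation}
Here $\tau>0$, and $\gamma_d$ is a normalization constant, with
$\gamma_1=1/\pi$. For $h\in L^1(\rbb)$, let
$\ualpha_h\uA=\int dt\,h(t)\,\ualpha_t\uA\in\uafk$ denote smearing over time
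translations, so that
\begin{equation}\label{eq:smear}
 (\ualpha_h\uA)_\lambda\Omega=\tilde h(\lambda H)\,\uA_\lambda\Omega,\qquad
 \tilde h(E)=\int dt\,h(t)e^{itE}.
\end{equation}
We write $\uA^\tau$ for $\ualpha_h\uA$ with $h=p_\tau^{(1)}$, and set
$\|\uA\|_\Omega=\sup_\lambda\|\uA_\lambda\Omega\|$. For every limit state we
have $\uomega_0(\uA^*\uA)\leq\|\uA\|_\Omega^2$.

\begin{lemma}\label{lem:decay}
Let $s\geq2$. For every $\uA\in\uafk$, one has
$\|\uA^\tau-\omega(\uA)\|_\Omega\to0$ as $\tau\to\infty$.
\end{lemma}

\begin{proof}
We first work at a fixed scale. Let $A=A^*\in\afk(\ocal_r)$ be such that
$t\mapsto\alpha_t(A)$ has a norm derivative $\dot A$ at $t=0$. Then
$\psi=A\Omega$ is in the domain of $H$, and $\dot A\Omega=iH\psi$. Hence
\[
 k(\xv):=\skp{\psi}{\cos(\xv\cdot\Pv)H\psi}
 =\frac1{2i}\,\omega\big([A,\alpha_{\xv}(\dot A)]\big).
\]
This function is bounded by $\|A\|\|\dot A\|$, and by locality it vanishes for
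$|\xv|>2r$. From $H\geq|\Pv|$ and \eqref{eq:poisson} we get, with $c$ depending
only on $s$,
\[
 \skp{\psi}{He^{-tH}\psi}\leq\skp{\psi}{e^{-t|\Pv|}H\psi}
 =\int d\xv\;p^{(s)}_t(\xv)\,k(\xv)\leq c\,r^s\|A\|\|\dot A\|\,t^{-s}.
\]
Now integrate over $t\geq2\tau$. The kernel of $H$ is spanned by $\Omega$,
because $H\geq|\Pv|$, and we have $s\geq2$. So we obtain
\begin{equation}\label{eq:decay}
 \|e^{-\tau H}A\Omega-\omega(A)\Omega\|^2
 \leq c\,r^s\|A\|\|\dot A\|\,\tau^{1-s}.
\end{equation}

Let $\uA=\uA^*\in\uafk(\ocal_r)$ be such that $t\mapsto\ualpha_t\uA$ has a norm
derivative $\uB$ at $t=0$. Apply \eqref{eq:decay} with
$\uA_\lambda,\lambda^{-1}\uB_\lambda,\lambda r,\lambda\tau$ in place of
$A,\dot A,r,\tau$. The powers of $\lambda$ cancel, and \eqref{eq:smear} gives
\[
 \|\uA^\tau-\omega(\uA)\|_\Omega^2\leq c\,r^s\|\uA\|\|\uB\|\,\tau^{1-s}.
\]
Such $\uA$ span a dense subspace of $\uafk$, as one sees by smearing local
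elements with test functions of compact support. Since
$\|\uA^\tau-\omega(\uA)\|_\Omega\leq2\|\uA\|$ for all $\uA$ and $\tau$, the
claim follows.
\end{proof}

We now show that functionals dominated by a limit state do not notice the
smearing.

\begin{theorem}\label{thm:dominated}
Let $s\geq2$, let $\uomega_0$ be a limit state, and let $\varphi$ be a
functional on $\uafk$ with $0\leq\varphi\leq\uomega_0$. Then
$\varphi=\varphi\circ\omega$.
\end{theorem}

\begin{proof}
By the Cauchy--Schwarz inequality, $|\varphi(\uB)|\leq\|\uB\|_\Omega$ for all
$\uB\in\uafk$. For $\sigma,\tau>0$, consider
\[
 h(t)=\frac1{2\pi}\Big(\frac1{\sigma-it}-\frac1{\tau-it}\Big),\qquad
 h+\bar h=p^{(1)}_\sigma-p^{(1)}_\tau .
\]
This function is holomorphic and $O(|t|^{-2})$ in the closed upper half plane,
so $\tilde h(E)=0$ for $E\geq0$. Let $\uA=\uA^*$ and $\uB=\ualpha_h\uA$. Then
$\|\uB\|_\Omega=0$ by \eqref{eq:smear}, and therefore
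\[
 \varphi(\uA^\sigma)-\varphi(\uA^\tau)=\varphi(\uB+\uB^*)
 =2\operatorname{Re}\varphi(\uB)=0 .
\]
As $\sigma\to0$, we have $\uA^\sigma\to\uA$ in norm. As $\tau\to\infty$, we have
$\varphi(\uA^\tau)\to\varphi(\omega(\uA))$ by Lemma~\ref{lem:decay}.
\end{proof}

\section{The decomposition theorem}\label{sec:decomp}

We begin with the fibres, which do not depend on the state to be decomposed.
Let $\xcal$ be the spectrum of $\zfk/\mathfrak J$, that is, the compact space of
multiplicative asymptotic means. For $z\in\xcal$, let $\uomega_z=z\circ\omega$,
with GNS triple $(\pi_z,\hcal_z,\Omega_z)$ and limit net $\afk_z$. The function
$z\mapsto\uomega_z(\uA)$ is continuous for every $\uA\in\uafk$, and
$\pi_z(\uC)=z(\uC)\idop$ for $\uC\in\zfk$.

The group $\gcal$ acts on $\xcal$ by the homeomorphisms
$g.z=z\circ\ualpha_g^{-1}$, with $\poincare$ acting trivially. As $\omega$
commutes with $\ualpha_g$, we have $\uomega_{g.z}\circ\ualpha_g=\uomega_z$.
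Hence there are unitaries $U_z(g):\hcal_z\to\hcal_{g.z}$ with
\begin{equation}\label{eq:cocycle}
 U_z(g)\pi_z(\uA)\Omega_z=\pi_{g.z}(\ualpha_g\uA)\Omega_{g.z},\qquad
 U_{g.z}(g')U_z(g)=U_z(g'g).
\end{equation}
For $g\in\poincare$, they are the Poincar\'e symmetries of $\afk_z$. Choosing a
limit state now amounts to choosing a measure on $\xcal$.

\begin{proposition}[cf.\ {\cite[Prop.~3.1]{BDM10}}]\label{pro:measure}
For every limit state $\uomega_0$, there is a unique regular Borel probability
measure $\nu$ on $\xcal$ such that $\uomega_0=\int d\nu(z)\,\uomega_z$. If
$\zcal$ denotes its support, every function in $C(\zcal)$ has the form
$z\mapsto z(\uC)$ with $\uC\in\zfk$.
\end{proposition}

\begin{proof}
Apply the Riesz representation theorem to the state $\mean$ on
$\zfk/\mathfrak J\cong C(\xcal)$, and compose with $\omega$. The second claim is
Tietze's extension theorem.
\end{proof}

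From now on, $(\zcal,\nu)$ is the measure space of the limit state under
discussion. Direct integrals are understood as in the appendix. An equation
between vector fields holds outside a null set, which may depend on the fields.

\begin{theorem}[cf.\ {\cite[Thm.~3.2, Cor.~3.3, Props.~3.4, 5.1]{BDM10}}]
\label{thm:main}
Let $\uomega_0$ be a limit state, and let $\Gamma$ be the space of vector fields
$\chi_{\uA}(z)=\pi_z(\uA)\Omega_z$ on $\zcal$, where $\uA\in\uafk$.
\begin{enumerate}
\item $\Gamma$ is a fundamental family, and
$\pi_0(\uA)\Omega_0\mapsto\chi_{\uA}$ extends to a unitary, by which we identify
\[
 \hcal_0=\int_\zcal^\Gamma d\nu(z)\,\hcal_z .
\]
\item For all $\uA\in\uafk$ and $\chi\in\hcal_0$, one has
$(\pi_0(\uA)\chi)(z)=\pi_z(\uA)\chi(z)$. In particular, $\uC\in\zfk$ acts as
multiplication with $z\mapsto z(\uC)$.
\item Every $g\in\gcal_0$ preserves $\zcal$ and $\nu$, and
\[
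 (U_0(g)\chi)(g.z)=U_z(g)\chi(z)\qquad\text{for all }\chi\in\hcal_0 .
\]
In particular, $U_0(g)=\int_\zcal^\Gamma d\nu(z)\,U_z(g)$ for $g\in\poincare$.
\end{enumerate}
\end{theorem}

\begin{proof}
The function $\|\chi_{\uA}(z)\|^2=\uomega_z(\uA^*\uA)$ is continuous, with
integral $\|\pi_0(\uA)\Omega_0\|^2$. So $\Gamma$ is a fundamental family and the
map in (i) is isometric. Since $\chi_{\uC\,\uA}(z)=z(\uC)\chi_{\uA}(z)$, the
space $\Gamma$ is stable under $C(\zcal)$. By Lemma~\ref{lem:fields}(a), a vector
orthogonal to $\Gamma$ is then orthogonal to the total set
$L^\infty(\zcal,\nu)\cdot\Gamma$. This proves (i).

If $g\in\gcal_0$, uniqueness of $\nu$ shows that $g$ preserves $\nu$, and hence
its support. The formulas in (ii) and (iii) hold by definition for
$\chi\in\Gamma$, and thus for all $\chi$ by Lemma~\ref{lem:fields}(b).
\end{proof}

By (ii), $\zcal$ is the spectrum of $\pi_0(\zfk)$, which is the base space used
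in \cite{BDM10}. The closure $\hcal_\zfk$ of $\pi_0(\zfk)\Omega_0$ consists of
the fields $f(z)\Omega_z$ with $f\in L^2(\zcal,\nu)$, and we identify it with
$L^2(\zcal,\nu)$. It remains to see that the fibres cannot be decomposed further.

\begin{theorem}[cf.\ {\cite[Thm.~2.3, Cor.~2.4]{BDM10}}]\label{thm:commutant}
Let $s\geq2$, and let $\uomega_0$ be a limit state. Then
$\pi_0(\uafk)'=\pi_0(\zfk)''$, and $\hcal_\zfk$ is the space of translation
invariant vectors. In particular, every $\uomega_z$ is pure, and every $\afk_z$
is in the vacuum sector.
\end{theorem}

\begin{proof}
Let $M_f$ be multiplication with $f\in L^\infty(\zcal,\nu)$. Its matrix elements
are weak$*$ continuous in $f$, and $C(\zcal)$ is weak$*$ dense in $L^\infty$.
So $M_f\in\pi_0(\zfk)''\subset\pi_0(\uafk)'$.

Conversely, let $B\in\pi_0(\uafk)'$ with $0\leq B\leq\idop$. The functional
$\varphi=\skp{\Omega_0}{B\pi_0(\cdot)\Omega_0}$ satisfies
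$0\leq\varphi\leq\uomega_0$. For $\uC\in\zfk$, this gives
$|\varphi(\uC)|\leq\varphi(|\uC|)\leq\int d\nu(z)\,|z(\uC)|$. So there is
$f\in L^\infty$ with $\varphi(\uC)=\int d\nu(z)f(z)\,z(\uC)$ on $\zfk$. By
Theorem~\ref{thm:dominated},
\[
 \varphi(\uA)=\int_\zcal d\nu(z)\,f(z)\,\uomega_z(\uA)
 =\skp{\Omega_0}{M_f\pi_0(\uA)\Omega_0}\qquad\text{for all }\uA\in\uafk .
\]
Both $B$ and $M_f$ commute with $\pi_0(\uafk)$, and $\Omega_0$ is cyclic. Thus
$B=M_f$.

Translations act trivially on $\hcal_\zfk$. If $\chi$ is translation invariant
and orthogonal to $\hcal_\zfk$, then for every $\uA$ and $\tau$,
\[
 \skp{\chi}{\pi_0(\uA)\Omega_0}
 =\skp{\chi}{\pi_0(\uA^\tau-\omega(\uA))\Omega_0}.
\]
Lemma~\ref{lem:decay} now gives $\chi=0$. The last assertion is the case
$\zcal=\{z\}$.
\end{proof}

\section{Unique, factorizing and convergent limits}\label{sec:unique}

We next ask when all fibres are copies of one theory, and when the direct
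integral is a tensor product.

\subsection{Definitions}

Let $(\qafk,\qhcal,\qOmega,\qU)$ be a local net in a positive energy
representation, the \emph{reference net}. We call a unitary
$V_z:\hcal_z\to\qhcal$ an \emph{identification} if
\[
 V_z\Omega_z=\qOmega,\qquad V_zU_z(g)V_z^*=\qU(g),\qquad
 V_z\afk_z(\ocal)V_z^*\subset\qafk(\ocal)
\]
for all $g\in\poincare$ and all open bounded $\ocal$. The following conditions
were introduced in \cite{BDM10}; the first goes back to \cite{BV95}.

\begin{definition}\label{def:conditions}\leavevmode
\begin{enumerate}
\item The scaling limit is \emph{unique} if, for some reference net, every
$z\in\xcal$ admits an identification. A limit state is then \emph{regular} if
identifications can be chosen such that $z\mapsto V_z\chi_{\uA}(z)$ lies in
$L^2(\zcal,\nu,\qhcal)$ for all $\uA\in\uafk$.
\item The scaling limit is \emph{factorizing} if, for some reference net, every
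limit state admits a decomposable unitary $V:\hcal_0\to L^2(\zcal,\nu,\qhcal)$
with unitary components $V_z$, such that
\[
 V\Omega_0=1\otimes\qOmega,\qquad VU_0(g)V^*=\idop\otimes\qU(g),\qquad
 V_z\afk_z(\ocal)V_z^*\subset\qafk(\ocal)
\]
for all $g\in\poincare$, $z\in\zcal$ and $\ocal$.
\item The scaling limit is \emph{convergent} if there is a $\gcal$-invariant
C$^*$ subalgebra $\uconv\subset\uafk$ such that
$\lim_{\lambda\to0}\omega(\uA_\lambda)$ exists for all $\uA\in\uconv$, and such
that $\pi_z(\uconv\cap\uafk(\ocal))$ is weakly dense in $\afk_z(\ocal)$ for all
$z\in\xcal$ and $\ocal$.
\end{enumerate}
\end{definition}

In \cite{BDM10}, the reference net is also required to be in the vacuum sector.
Theorems~\ref{thm:forth} and~\ref{thm:back} keep the reference net fixed, so this
property passes from hypothesis to conclusion. In Theorem~\ref{thm:conv}, the
reference net is one of the $\afk_z$, which is in the vacuum sector for $s\geq2$
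by Theorem~\ref{thm:commutant}. For $s=1$, where limit vacua can be degenerate
\cite{BV98}, uniqueness of its vacuum is shown neither here nor in \cite{BDM10}.

\subsection[Unique limit => factorizing limit]{Unique limit $\Rightarrow$
factorizing limit}\label{sec:forth}

For a regular limit state, the map $\chi_{\uA}\mapsto(z\mapsto V_z\chi_{\uA}(z))$
extends to an isometry $V:\hcal_0\to L^2(\zcal,\nu,\qhcal)$.
Lemma~\ref{lem:fields}(b) gives
\begin{equation}\label{eq:V}
 (V\chi)(z)=V_z\chi(z)\qquad\text{for all }\chi\in\hcal_0 .
\end{equation}
Hence $V\Omega_0=1\otimes\qOmega$, and Theorem~\ref{thm:main}(iii) gives
$VU_0(g)=(\idop\otimes\qU(g))V$ for $g\in\poincare$. So $V$ meets all
requirements of Definition~\ref{def:conditions}(ii) as soon as it is surjective.

\begin{theorem}[cf.\ {\cite[Prop.~4.5, Thm.~4.6]{BDM10}}]\label{thm:forth}
Let the scaling limit be unique. If $\uomega_0$ is regular and $\hcal_0$ is
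uniformly separable, then $V$ is unitary. If this is the case for all limit
states, the scaling limit is factorizing.
\end{theorem}

\begin{proof}
Let $(\chi_j)$ be a sequence in $\hcal_0$ that is total in every fibre, and let
$\xi$ be orthogonal to the range of $V$. By \eqref{eq:V}, this range is stable
under $C(\zcal)$. Lemma~\ref{lem:fields}(a) then yields
$\skp{\xi(z)}{V_z\chi_j(z)}=0$ for all $j$, outside a single null set. As the
vectors $V_z\chi_j(z)$ are total in $\qhcal$, we get $\xi=0$.
\end{proof}

\subsection[Factorizing limit => unique limit]{Factorizing limit $\Rightarrow$
unique limit}

For the converse, let $V$ be as in Definition~\ref{def:conditions}(ii). Inserting
$\chi=V^*\xi$ into \eqref{eq:V} and applying $V_z^*$, we find
\begin{equation}\label{eq:Vstar}
 (V^*\xi)(z)=V_z^*\xi(z)\qquad\text{for all }\xi\in L^2(\zcal,\nu,\qhcal).
\end{equation}
No separability is needed for this.

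\begin{theorem}[cf.\ {\cite[Thm.~4.7]{BDM10}}]\label{thm:back}
A factorizing scaling limit is unique. If $\qhcal$ is separable, then every limit
state is regular, and its components $V_z$ are identifications outside a null
set $\ncal$.
\end{theorem}

\begin{proof}
Uniqueness is the case $\zcal=\{z\}$ of the definition. For a general limit
state, apply $VU_0(g)V^*=\idop\otimes\qU(g)$ to a constant field $\eta\in\qhcal$.
By \eqref{eq:V}, \eqref{eq:Vstar} and Theorem~\ref{thm:main}(iii), we obtain
$V_zU_z(g)V_z^*\eta=\qU(g)\eta$ almost everywhere. Likewise,
$V_z\Omega_z=\qOmega$ almost everywhere. Let $g$ and $\eta$ run through countable
dense sets. By continuity, $V_z$ is an identification outside a single null set
$\ncal$. On $\ncal$, replace $V_z$ by any identification. The field
$z\mapsto V_z\chi_{\uA}(z)$ still represents $V\chi_{\uA}$, so the state is
regular.
\end{proof}

\subsection[Convergent limit => factorizing limit]{Convergent limit
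$\Rightarrow$ factorizing limit}

In the convergent case, the identifications can be chosen to depend continuously
on the fibre, and no countability question arises.

\begin{theorem}[cf.\ {\cite[Thm.~4.9, Prop.~4.10]{BDM10}}]\label{thm:conv}
Let the scaling limit be convergent. Take as reference net the limit theory of
any multiplicative limit state, with GNS representation $\qpi$. Then the scaling
limit is unique and factorizing, every limit state is regular, and
\begin{equation}\label{eq:product}
 V\pi_0(\uC\,\uA)\Omega_0=\pi_0(\uC)\Omega_0\otimes\qpi(\uA)\qOmega
 \qquad\text{for }\uC\in\zfk,\ \uA\in\uconv .
\end{equation}
If $\qhcal$ is separable, then every $\hcal_0$ is uniformly separable.
\end{theorem}

\begin{proof}
We may assume $\idop\in\uconv$. All $\uomega_z$ agree on $\uconv$, and
$\pi_z(\uconv)\Omega_z$ is dense in $\hcal_z$. So
$V_z\pi_z(\uA)\Omega_z=\qpi(\uA)\qOmega$, $\uA\in\uconv$, defines a unitary for
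every $z\in\xcal$. It maps $\Omega_z$ to $\qOmega$ and intertwines $\pi_z$ and
$\qpi$ on $\uconv$, whence $V_z\afk_z(\ocal)V_z^*=\qafk(\ocal)$. Further, by
\eqref{eq:cocycle},
\begin{equation}\label{eq:constant}
 V_{g.z}U_z(g)V_z^*\,\qpi(\uA)\qOmega=\qpi(\ualpha_g\uA)\qOmega
 \qquad\text{for }g\in\gcal,\ \uA\in\uconv .
\end{equation}
Taking $g\in\poincare$, we see that $V_z$ is an identification.

For $\uB\in\uafk$ and $\uA\in\uconv$, the function
\[
 z\mapsto\|V_z\chi_{\uB}(z)-\qpi(\uA)\qOmega\|^2
 =\uomega_z\big((\uB-\uA)^*(\uB-\uA)\big)
\]
is continuous. A map into $\qhcal$ whose distance to each point of a dense set is
continuous is itself continuous. So $z\mapsto V_z\chi_{\uB}(z)$ is continuous,
and every limit state is regular. The isometry $V$ of Sec.~\ref{sec:forth}
satisfies \eqref{eq:product} by \eqref{eq:V}. These product vectors are total, so
$V$ is surjective. Finally, if $\uA_j\in\uconv$ are such that the
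$\qpi(\uA_j)\qOmega$ are dense in $\qhcal$, then the fields $\chi_{\uA_j}$ are
total in every fibre.
\end{proof}

\section{Dilations in the limit theory}\label{sec:dilations}

Since we have carried along the whole group $\gcal$, the results on dilations
now need little more than to be written down. We state them for general,
factorizing and convergent limits in turn.

\begin{corollary}[cf.\ {\cite[Prop.~5.1]{BDM10}}]\label{cor:dil}
Let $\uomega_0$ be an invariant limit state. The dilations act on $\zcal$ by
homeomorphisms that preserve $\nu$, and
\[
 (U_0(\mu)\chi)(z)=U_{\mu^{-1}.z}(\mu)\,\chi(\mu^{-1}.z)
 \qquad\text{for all }\chi\in\hcal_0 .
\]
The restriction $U_\zfk(\mu)$ of $U_0(\mu)$ to $\hcal_\zfk$ is given by
$(U_\zfk(\mu)f)(z)=f(\mu^{-1}.z)$. For every $z$,
\begin{gather}
 U_z(1)=\idop,\qquad U_z(\mu)^*=U_{\mu.z}(\mu^{-1}),\qquad
 U_{\mu.z}(\mu')U_z(\mu)=U_z(\mu'\mu),\label{eq:rel1}\\
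 U_z(\mu)U_z(x,\Lambda)=U_{\mu.z}(\mu x,\Lambda)U_z(\mu).\label{eq:rel2}
\end{gather}
\end{corollary}

\begin{proof}
The first statements follow from Theorem~\ref{thm:main}(iii) and
$U_z(\mu)\Omega_z=\Omega_{\mu.z}$. The relations are cases of \eqref{eq:cocycle},
since $\mu\cdot(x,\Lambda)=(\mu x,\Lambda)\cdot\mu$ in $\gcal$.
\end{proof}

For a factorizing limit, the fibre maps can be transported to $\qhcal$. We set
$\hat U_z(g)=V_{g.z}U_z(g)V_z^*$. These unitaries again obey the composition law
in \eqref{eq:cocycle}, and hence \eqref{eq:rel1} and \eqref{eq:rel2}.

\begin{proposition}[cf.\ {\cite[Prop.~5.2]{BDM10}}]\label{pro:dilFactor}
Let the scaling limit be factorizing, and let $\uomega_0$ be invariant. Then
\[
 VU_0(\mu)V^*=(U_\zfk(\mu)\otimes\idop)\int_\zcal^\oplus d\nu(z)\,\hat U_z(\mu).
\]
Suppose that $\qhcal$ is separable, as is the case if $\hcal_0$ is uniformly
separable. Then for each $\mu$ there is a null set outside which
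$\hat U_z(\mu)\qU(x,\Lambda)=\qU(\mu x,\Lambda)\hat U_z(\mu)$ for all
$(x,\Lambda)\in\poincare$.
\end{proposition}

\begin{proof}
By \eqref{eq:V}, \eqref{eq:Vstar} and Theorem~\ref{thm:main}(iii), we have
$(VU_0(\mu)V^*\xi)(\mu.z)=\hat U_z(\mu)\xi(z)$. The operator
$U_\zfk(\mu)^*\otimes\idop$ sends a field $\xi'$ to $z\mapsto\xi'(\mu.z)$; this
is clear for product vectors and extends by Lemma~\ref{lem:fields}(b). The first
claim follows. For the second, let $\ncal$ be as in Theorem~\ref{thm:back}. If
neither $z$ nor $\mu.z$ lies in $\ncal$, then $\hat U_z$ and $\hat U_{\mu.z}$
agree with $\qU$ on $\poincare$, and the claim is \eqref{eq:rel2} for $\hat U$.
\end{proof}

For a convergent limit, the dependence on $z$ disappears.

\begin{proposition}[cf.\ {\cite[Prop.~5.3]{BDM10}}]\label{pro:dilConv}
In the situation of Theorem~\ref{thm:conv}, $\qU$ extends to a strongly
continuous unitary representation of $\gcal$ on $\qhcal$. For every invariant
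limit state,
\[
 VU_0(\mu)V^*=U_\zfk(\mu)\otimes\qU(\mu).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:constant}, $\hat U_z(g)$ is independent of $z\in\xcal$, strongly
continuous in $g$, and equal to $\qU(g)$ on $\poincare$. The composition law thus
makes it a representation of $\gcal$. Now apply Proposition~\ref{pro:dilFactor}.
\end{proof}

\section{Conclusions}\label{sec:conclusion}

The decomposition of a scaling limit has two independent parts. The direct
integral and the action of the symmetries are formal consequences of the fact
that the vacuum induces a covariant, $\zfk$-linear map onto the center. They hold
in every dimension. Irreducibility of the fibres is the only place where locality
and the spectrum condition are used. There, the restriction $s\geq2$ has a simple
origin: $t^{-s}$ must be integrable at infinity. The restriction cannot be
removed, as the free field in $1+1$ dimensions shows \cite{BV98}.

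Separability remains only as a hypothesis for comparing unique and factorizing
limits, and for the almost everywhere relation in
Proposition~\ref{pro:dilFactor}. We have not revisited the phase space condition
that guarantees it, the examples, or the discussion of geometric modular action
in \cite{BDM10}. None of these enters the results above.

\appendix
\section{Direct integrals}

Let $\nu$ be a regular Borel probability measure on a compact Hausdorff space
$\zcal$, and let $\hcal_z$, $z\in\zcal$, be arbitrary Hilbert spaces. A
\emph{vector field} is an element of $\prod_z\hcal_z$. A \emph{fundamental
family} is a linear space $\Gamma$ of vector fields $\chi$ for which
$\|\chi(z)\|^2$ is integrable. The \emph{direct integral}
$\int_\zcal^\Gamma d\nu(z)\,\hcal_z$ \cite{Wil70} is the closed span of
$L^\infty(\zcal,\nu)\cdot\Gamma$, modulo null fields, where $\|\chi\|^2$ is the
upper integral of $\|\chi(z)\|^2$. By the usual Riesz--Fischer argument, it is a
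Hilbert space with scalar product $\int d\nu(z)\skp{\chi(z)}{\xi(z)}$, and every
norm convergent sequence has an almost everywhere convergent subsequence.

The direct integral is \emph{uniformly separable} if it contains a sequence of
fields that is total in every fibre. A bounded operator $T$ between two direct
integrals is \emph{decomposable}, written $T=\int d\nu(z)\,T_z$, if
$(T\chi)(z)=T_z\chi(z)$ for all $\chi$, with an essentially bounded family of
operators $T_z$. If all fibres equal $\kcal$ and $\Gamma$ consists of the
constant fields, one obtains $L^2(\zcal,\nu,\kcal)=L^2(\zcal,\nu)\otimes\kcal$,
and we write $\int^\oplus$. This space contains every continuous map
$\zcal\to\kcal$, since such a map is a uniform limit of simple functions.

Recall that, by regularity of $\nu$, an integrable function that annihilates
$C(\zcal)$ vanishes almost everywhere; equivalently, $C(\zcal)$ is weak$*$ dense
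in $L^\infty(\zcal,\nu)$.

\begin{lemma}\label{lem:fields}\leavevmode
\begin{enumerate}
\item[(a)] Let $\mathcal M$ be a subspace of a direct integral that is stable
under multiplication with $C(\zcal)$, and let $\xi\perp\mathcal M$. Then for each
$\chi\in\mathcal M$, one has $\skp{\xi(z)}{\chi(z)}=0$ almost everywhere.
\item[(b)] Let $T$ be a bounded operator between direct integrals over
$(\zcal,\nu)$, with fibres $\hcal_z$ and $\kcal_z$. Let $\theta$ be a
homeomorphism of $\zcal$ that preserves $\nu$, and let
$T_z:\hcal_z\to\kcal_{\theta(z)}$ be bounded operators. If
$(T\chi)(\theta(z))=T_z\chi(z)$ almost everywhere for each $\chi$ in a dense
subspace, then the same holds for every $\chi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The integrable function $\skp{\xi(z)}{\chi(z)}$ annihilates $C(\zcal)$.
(b) Take $\chi_n\to\chi$ from the dense subspace. Along a subsequence, both
$\chi_n(z)\to\chi(z)$ and $(T\chi_n)(\theta(z))\to(T\chi)(\theta(z))$ almost
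everywhere. Now use the continuity of each $T_z$.
\end{proof}

\begin{thebibliography}{BDM10}

\bibitem[AHR62]{AHR62}
H.~Araki, K.~Hepp and D.~Ruelle.
On the asymptotic behaviour of Wightman functions in space-like directions.
\emph{Helv. Phys. Acta} 35 (1962), 164--174.

\bibitem[Ara64]{Ara64}
H.~Araki. On the algebra of all local observables.
\emph{Prog. Theor. Phys.} 32 (1964), 844--854.

\bibitem[BDM09]{BDM09}
H.~Bostelmann, C.~D'Antoni and G.~Morsella.
Scaling algebras and pointlike fields: A nonperturbative approach to
renormalization. \emph{Commun. Math. Phys.} 285 (2009), 763--798.
arXiv:0711.4237.

\bibitem[BDM10]{BDM10}
H.~Bostelmann, C.~D'Antoni and G.~Morsella.
On dilation symmetries arising from scaling limits.
\emph{Commun. Math. Phys.} 294 (2010), 21--60. arXiv:0812.4762.

\bibitem[BR97]{BR97}
O.~Bratteli and D.~W. Robinson.
\emph{Operator Algebras and Quantum Statistical Mechanics 2}.
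Second edition, Springer, 1997.

\bibitem[Buc90]{Buc90}
D.~Buchholz. Harmonic analysis of local operators.
\emph{Commun. Math. Phys.} 129 (1990), 631--641.

\bibitem[BV95]{BV95}
D.~Buchholz and R.~Verch.
Scaling algebras and renormalization group in algebraic quantum field theory.
\emph{Rev. Math. Phys.} 7 (1995), 1195--1239. arXiv:hep-th/9501063.

\bibitem[BV98]{BV98}
D.~Buchholz and R.~Verch.
Scaling algebras and renormalization group in algebraic quantum field theory.
II. Instructive examples.
\emph{Rev. Math. Phys.} 10 (1998), 775--800. arXiv:hep-th/9708095.

\bibitem[CF26]{CF26}
K.~Cicchella and B.~H. Feintzeig.
Scaling limits as extensions of continuous bundles of C$^*$-algebras.
arXiv:2610.40924.

\bibitem[LPW81]{LPW81}
L.~Landau, J.~Fernando Perez and W.~F. Wreszinski.
Energy gap, clustering, and the Goldstone theorem in statistical mechanics.
\emph{J. Stat. Phys.} 26 (1981), 755--766.

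\bibitem[Wil70]{Wil70}
W.~Wils. Direct integrals of Hilbert spaces I.
\emph{Math. Scand.} 26 (1970), 73--88.

\end{thebibliography}

\end{document}
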